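\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\bt{\mathbf{t}}
\def\cL{\mathcal{L}}
\def\hs{\widehat{\sigma}}
\def\ts{\widetilde{\sigma}}
\DeclareMathOperator{\Ter}{Ter}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}

\title[Gorenstein properties of secant varieties]{Gorenstein properties of secant varieties of Segre-Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

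\begin{document}

\begin{abstract}
Khadam, Micha\l ek and Zwiernik determined the Segre-Veronese varieties whose second secant variety is locally Gorenstein or $\Q$-Gorenstein. We classify the arithmetically Gorenstein ones, which answers their question and proves a conjecture of Oeding. We then pass to higher secant varieties. For every Segre-Veronese variety of dimension $n$ in $\P^{N-1}$ and every $r<N/(n+1)-2(n+1)$, we decide whether the normalized $r$-th secant variety is Gorenstein or $\Q$-Gorenstein. For Veronese varieties we decide the $\Q$-Gorenstein property for all $r$, completely in degree at least four and up to five cases in degree three.
\end{abstract}

\maketitle

\section{Introduction}

Partially symmetric tensors of border rank at most $r$ form the $r$-th \emph{secant variety} $\sigma_r(X)$ of a \emph{Segre-Veronese variety} $X$. For matrices, the singularities of these varieties are understood for all $r$ at once. A proper variety of matrices of rank at most $r\geq 2$ is Gorenstein exactly when the matrices are square, and its symmetric analogue is always $\Q$-Gorenstein; see \cite{BV}.

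For tensors of higher order, a classification has been available only for $r=2$. Micha\l ek, Oeding and Zwiernik \cite{MOZ} treated Segre products. Khadam, Micha\l ek and Zwiernik \cite{KMZ} covered $\sigma_2(X)$ by toric charts for every Segre-Veronese variety, and listed the cases in which it is Gorenstein or $\Q$-Gorenstein. These charts miss the vertex of the affine cone, and \cite[Question 4.7]{KMZ} asks when the homogeneous coordinate ring is Gorenstein. For Segre products Oeding \cite{Oe} had settled every case except $\sigma_2((\P^1)^5)$, which he conjectured to be arithmetically Gorenstein. Singularities of secant varieties have also been studied through Hilbert schemes of points \cite{CS,ENP,CLPS}. That approach needs an embedding which is very positive compared with $r$, so for a fixed $X$ it applies to small $r$ only.

We strengthen the classification of \cite{KMZ} in two directions. First, Theorem \ref{thm:aG} shows that $\sigma_2(X)$ is arithmetically Gorenstein if and only if it is locally Gorenstein. This answers the question above and proves Oeding's conjecture.

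Second, we let $r$ grow up to the order of the generic rank. Suppose $X\subset\P^{N-1}$ has dimension $n$, so that the expected generic rank is $\lceil N/(n+1)\rceil$. Theorem \ref{thm:SV} covers all Segre-Veronese varieties and all
\[
2\leq r<\frac{N}{n+1}-2(n+1).
\]
In this range the normalization of $\sigma_r(X)$ is never Gorenstein. It is $\Q$-Gorenstein exactly when $X$ is a rational normal curve, $v_6(\P^2)$ or $v_4(\P^1)\times v_4(\P^1)$. The term $2(n+1)$ is optimal up to a factor of eight; see Example \ref{ex:sharp}. For Veronese varieties, Theorem \ref{thm:V} removes the bound on $r$. If $n\geq2$ and $d\geq3$, at most $32$ proper secant varieties $\sigma_r(v_d(\P^n))$ have $\Q$-Gorenstein normalization. We prove that $27$ of them do, including all those with $d\geq4$, and we leave the other five undecided. For $r\geq3$ our results concern the normalization, so they do not exclude non-normal Gorenstein secant varieties.

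For $r=2$ we combine the toric charts with Raicu's decomposition of the coordinate ring \cite{Ra}. For larger $r$ we pull back a pluricanonical form along the addition map. This gives linear conditions on the format, provided the divisors along which the map ramifies are known. Most of the work goes into finding those divisors.

Section \ref{sec:ring} treats the coordinate ring of $\sigma_2(X)$. Section \ref{sec:can} derives the linear conditions. They are applied to Segre-Veronese varieties in Section \ref{sec:SV} and to Veronese varieties in Section \ref{sec:V}.

\section{The coordinate ring of the secant variety}\label{sec:ring}

\subsection{Notation}
We work over $\C$. Let $\dim E_i=b_i+1\geq2$ and $a_i\geq1$, and put
\[
X=v_{a_1}(\P^{b_1})\times\dots\times v_{a_k}(\P^{b_k})\subset\P(W),\qquad W=S^{a_1}E_1\otimes\dots\otimes S^{a_k}E_k.
\]
Throughout,
\[
N=\dim W,\qquad n=\sum b_i,\qquad m=n+1,\qquad d=\sum a_i,\qquad G=\prod GL(E_i).
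\]
We write $\sigma_r=\sigma_r(X)$, with affine cone $\hs_r\subset W$ and normalization $\ts_r$. A normal variety is \emph{$\Q$-Gorenstein} if a positive multiple of its canonical divisor is Cartier.

The coordinates $x_\sigma$ of $W$ are indexed by the monomials $\bt^\sigma$ in the variables $t_{i,1},\dots,t_{i,b_i}$, $1\le i\le k$, that have degree at most $a_i$ in the $i$-th group. The map $e(\bt)=(\bt^\sigma)_\sigma$ parameterizes the chart $x_\emptyset=1$ of $X$. By \cite[Lemma 2.7, Theorem 2.8]{KMZ}, the affine space $x_\emptyset=1$ has coordinates $z_\sigma$ in which the point $\pi e(\bt)+(1-\pi)e(\mathbf u)$ is given by
\begin{equation}\label{eq:cum}
z_{i,j}=\pi t_{i,j}+(1-\pi)u_{i,j},\qquad z_\sigma=\pi(1-\pi)(1-2\pi)^{|\sigma|-2}(\bt-\mathbf u)^\sigma\quad(|\sigma|\geq2).
\end{equation}
The corresponding chart of $\sigma_2$ is $\C^n\times\widehat T$, where $\widehat T$ is a toric cone.

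\subsection{Highest weight vectors}
Let $R=\C[\hs_2]$. Using the parameterization $\pi_1e(\bt)+\pi_2e(\mathbf u)$ we view $R$ as a subring of $\C[\pi_1,\pi_2,\bt,\mathbf u]$. Let $U\subset G$ be the maximal unipotent subgroup that acts on each group of variables by translations and by unitriangular maps fixing $t_{i,1}$. Then $R^U\subset\C[\pi_1,\pi_2,\delta_1,\dots,\delta_k]$, where $\delta_i=t_{i,1}-u_{i,1}$.

Let $R^U_{\ell,\gamma}$ be the part of degree $\ell$ in $(\pi_1,\pi_2)$ and of multidegree $\gamma$ in $\delta$. It consists of the highest weight vectors for the partitions $(\ell a_i-\gamma_i,\gamma_i)$. Let $\varepsilon\in\{0,1\}$ be the parity of $|\gamma|=\sum\gamma_i$. Raicu's formula \cite[Theorem 4.1]{Ra} says that $\dim R^U_{\ell,\gamma}$ is the number of integers $j$ with
\begin{equation}\label{eq:raicu}
\gamma_i\leq a_ij\ \text{ for all } i,\qquad 2j\leq|\gamma|,\qquad 2j+\varepsilon\leq\ell.
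\end{equation}

\begin{lem}\label{lem:basis}
The polynomials $(\pi_1+\pi_2)^{\ell-2j-\varepsilon}(\pi_1-\pi_2)^\varepsilon(\pi_1\pi_2)^j\delta^\gamma$, with $j$ as in \eqref{eq:raicu}, form a basis of $R^U_{\ell,\gamma}$.
\end{lem}

\begin{proof}
Restrict an element of $R^U_{\ell,\gamma}$ to $(\pi_1,\pi_2)=(\pi,1-\pi)$. Translations shift the $z_{i,j}$ and fix the other coordinates in \eqref{eq:cum}. Hence the restriction is a polynomial in the $z_\sigma$ with $|\sigma|\geq2$. It is therefore a combination of the products $(\pi(1-\pi))^j(1-2\pi)^{|\gamma|-2j}\delta^\gamma$, where $j$ satisfies the first two conditions of \eqref{eq:raicu}.

Since $(1-2\pi)^2=1-4\pi(1-\pi)$, it is also a combination of the $(\pi(1-\pi))^j(1-2\pi)^\varepsilon\delta^\gamma$ with $j$ in the same range. Its degree in $\pi$ is at most $\ell$, which gives the third condition. Thus $R^U_{\ell,\gamma}$ lies in the span of the listed polynomials, and the dimensions agree.
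\end{proof}

\begin{lem}\label{lem:CM}
The ring $R$ has rational singularities. In particular it is normal and Cohen-Macaulay.
\end{lem}

\begin{proof}
Consider the hypersurface ring
\[
S=\C[x,y,w,\rho_1,\dots,\rho_k,\delta_1,\dots,\delta_k]\big/\big(y^2-w^2x^2+4\textstyle\prod\rho_i^{a_i}\big).
\]
Grade it by $\Z^{2k+3}$ modulo the lattice of exponents of the Laurent monomials
\[
x^cy^\varepsilon w^{|\gamma|-2j-\varepsilon}\,\delta^\gamma\prod\rho_i^{a_ij-\gamma_i},\qquad(c,\varepsilon,j,\gamma)\in\Z^{k+3},\quad\varepsilon\equiv|\gamma|\bmod 2.
\]
All three terms of the equation have the degree of $w^2$. Send the displayed monomial to $(\pi_1+\pi_2)^c(\pi_1-\pi_2)^\varepsilon(\pi_1\pi_2)^j\delta^\gamma$. This respects the equation. The degree zero part $S_0$ has a basis consisting of the displayed monomials with nonnegative exponents and $\varepsilon\leq1$. So $S_0\cong R^U$ by Lemma \ref{lem:basis}.

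The polynomial $w^2x^2-4\prod\rho_i^{a_i}$ is reduced and weighted homogeneous. By the Thom-Sebastiani formula \cite[Proposition 8.21]{Ko}, its log canonical threshold is $\min\{1,\frac12+\frac1{\max a_i}\}>\frac12$. Hence the double cover $\operatorname{Spec}S$ is log terminal \cite[Proposition 3.16]{Ko}, and has rational singularities. The same holds for the direct summand $S_0$ \cite{Bo}. Finally, a finitely generated $G$-algebra has rational singularities if its algebra of $U$-invariants does \cite{Po}.
\end{proof}

\begin{thm}\label{thm:aG}
There is an isomorphism $\Cl(R)\cong\Cl(\widehat T)$ that preserves the canonical class. The ring $R$ is Gorenstein, respectively $\Q$-Gorenstein, if and only if the projective variety $\sigma_2(X)$ is. Explicitly, $\sigma_2(X)$ is arithmetically Gorenstein if and only if one of the following holds:
\begin{itemize}
\item[(G1)] $X$ is $\P^b$, $\P^1\times\P^b$, $\P^b\times\P^b$, $v_2(\P^1)$ or $v_2(\P^{2b})$ for some $b$;
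\item[(G2)] $d\geq3$, the number $\beta=(k+1)/(d-2)$ is an integer, and for each $i$ either $b_i+1=\beta a_i$, or $b_i=1$ and $d-a_i\leq2$.
\end{itemize}
\end{thm}

\begin{proof}
The linear spans of subschemes of length two form a vector bundle over the smooth irreducible variety $\Hilb^2(X)$, and this bundle maps onto $\hs_2$. The function $x_\emptyset$ is linear on the fibers. It vanishes on a whole fiber only if the subscheme is supported in $X\cap\{x_\emptyset=0\}$, which happens in codimension two. Hence its divisor on the bundle is reduced and irreducible. The same is then true on the normal variety $\hs_2$, so $x_\emptyset$ is a prime element of $R$.

Nagata's theorem gives
\[
\Cl(R)=\Cl(R[1/x_\emptyset])=\Cl(\C^*\times\C^n\times\widehat T)=\Cl(\widehat T),
\]
and canonical classes correspond. On a cone, a divisor class is Cartier only if it is zero. Together with Lemma \ref{lem:CM} this proves the second assertion. Conditions (G1) and (G2) are a condensed form of the list of smooth and Gorenstein cases in \cite[Theorem 4.4]{KMZ}.
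\end{proof}

\begin{rem}
The case $k=d=5$, $\beta=2$ is Oeding's conjecture, and the other Segre cases are \cite[Theorem 3.14]{Oe}. The Cohen-Macaulay property was proved for Veronese varieties in \cite{Ka} and for Segre products with at most four factors in \cite{LW}.
\end{rem}

\section{The canonical class of higher secant varieties}\label{sec:can}

From now on $r\geq2$. For $p\in X$ let $T_p\subset W$ be the affine tangent space, of dimension $m$. The \emph{Terracini locus} $\Ter_r\subset X^r$ consists of the tuples for which $T_{p_1},\dots,T_{p_r}$ are dependent; compare \cite{BC}. The addition map of $r$ nonzero vectors of the cone over $X$ is an immersion exactly off $\Ter_r$. Every component of $\Ter_r$ is $G$-invariant.

To describe the collision of two summands $\pi_1e(\bt_1)+\pi_2e(\bt_2)$, substitute
\begin{equation}\label{eq:coll}
\bt_{1,2}=\bt\pm\xi v,\qquad\pi_{1,2}=\tfrac12(x\pm y/\xi),\qquad\theta=\xi^2,
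\end{equation}
where $v\in\C^n$ has first coordinate $1$. The sum becomes a polynomial in $(x,y,\bt,v,\theta)$, namely
\[
xe+y\,\partial_ve+\theta\big(\tfrac x2\partial_v^2e+\tfrac y6\partial_v^3e\big)+O(\theta^2).
\]
At $\theta=0$, $y\neq0$, the image of its differential is
\[
T_{p,v}=\big\langle e,\ \partial_we,\ \partial_w\partial_ve,\ \partial_v^3e\ :\ w\in\C^n\big\rangle,\qquad p=[e(\bt)].
\]

\begin{df}
We say that $(C_r)$ holds if $T_{p,v}+T_{p_3}+\dots+T_{p_r}$ has dimension $rm$ for general $p,v,p_3,\dots,p_r$.
\end{df}

By semicontinuity, $(C_r)$ implies $\dim\hs_r=rm$. If $b_i=1$, let $D^i_{jl}\subset X^r$ be the divisor on which $p_j$ and $p_l$ have the same $i$-th coordinate. Put
\[
J=\{i:\ b_i=1,\ d-a_i\leq2\}.
\]

\begin{lem}\label{lem:two}
If $d\geq3$ then $(C_2)$ holds. If $b_i=1$ and $i\notin J$, then $D^i_{12}\not\subset\Ter_2$.
\end{lem}

\begin{proof}
At $\bt=0$, derivatives of $e$ of different orders involve disjoint sets of coordinates, and $\partial_v^3e\neq0$ for general $v$. Suppose $\partial_w\partial_ve=0$. Then $w_\alpha/v_\alpha+w_{\alpha'}/v_{\alpha'}=0$ whenever $t_\alpha t_{\alpha'}$ is a coordinate of $e$. Every variable divides a cubic coordinate of $e$, so $w=0$. This proves $(C_2)$.

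For the second claim write $X=v_{a_i}(\P^1)\times Y$, where $Y$ has total degree at least three. For a basis $u,u'$ of $E_i$, the tangent space at $u^{a_i}\otimes q$ is $u^{a_i}\otimes T_q+\langle u^{a_i-1}u'\otimes q\rangle$. By the first claim applied to $Y$, these spaces are independent for two general points $q\in Y$.
\end{proof}

\begin{prop}\label{prop:can}
Assume that $(C_r)$ holds and that every divisor in $\Ter_r$ is some $D^i_{jl}$ with $i\in J$. If $\mu K_{\ts_r}$ is Cartier, where $\mu\geq 1$, then there are $\beta,g_1,\dots,g_k\in\frac1\mu\Z$, with $g_i=0$ for $i\notin J$, such that
\begin{equation}\label{eq:lin}
\beta a_i=b_i+1+(r-1)g_i\quad(1\leq i\leq k),\qquad 2\beta=n-1+\sum_i g_i.
\end{equation}
\end{prop}

\begin{proof}
The coordinate ring of the chart $x_\emptyset=1$ of $\sigma_r$ is positively graded by $\deg x_\sigma=|\sigma|$. So is its normalization, which therefore has trivial Picard group. Hence there is a nowhere vanishing $\mu$-canonical form $\eta$ on the smooth locus of the normalization of $\hs_r\cap\{x_\emptyset\neq0\}$.

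A dominant immersion from a smooth variety to $\hs_r\cap\{x_\emptyset\neq0\}$ lifts to an unramified, hence \'etale, map to the normalization. The pull-back of $\eta$ along such a map has neither zeros nor poles. Apply this to $(\pi_j,\bt_j)_j\mapsto\sum\pi_je(\bt_j)$. Up to a constant, the pull-back is
\begin{equation}\label{eq:form}
\Big(\sum_j\pi_j\Big)^{\kappa}\ \prod_j\pi_j^{\mu(\beta-1)}\ \prod_{i\in J}V_i^{\mu g_i}\ \Big(\bigwedge_jd\pi_j\wedge d\bt_j\Big)^{\otimes\mu}
\end{equation}
for some integer exponents. Here $V_i$ is the Vandermonde determinant of the $i$-th coordinates of the $r$ points. The exponents do not depend on the labels of the points, by symmetry. We compute the order of \eqref{eq:form} along two further divisors. Along each of them $\sum\pi_j$ is generically a unit.

First let the $i$-th coordinate of $p_1$ tend to the hyperplane at infinity, with local equation $h$, while the vector $\pi_1e(\bt_1)$ stays finite and nonzero. This divisor is not $G$-invariant, so it is not in $\Ter_r$, and the order must be zero. We have $\pi_1=h^{a_i}\pi_1'$ for a local fiber coordinate $\pi_1'$. The form $d\bt_1$ has order $-b_i-1$, and $V_i$ has order $-(r-1)$. Thus
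\[
(\beta-1)a_i-(r-1)g_i+a_i-b_i-1=0.
\]

Next consider $\theta=0$ in \eqref{eq:coll}. By $(C_r)$ the order is again zero. The volume form of the first two summands is a constant times $\xi^{n-3}\,dx\,dy\,d\bt\,dv\,d\theta$. In $\xi$, the product $\pi_1\pi_2$ has order $-2$ and each $V_i$ has order $1$. Thus $n-3-2(\beta-1)+\sum g_i=0$.
\end{proof}

\section{Higher secants of the Segre-Veronese variety}\label{sec:SV}

Let $S_j=T_{p_1}+\dots+T_{p_j}$ for general points $p_1,\dots,p_j$. The next lemma is the stationarity argument of \AA dlandsvik \cite{Ad}, in the equivariant form due to Blomenhofer and Casarotti \cite{BlC}.

\begin{lem}\label{lem:stat}
Fix a subspace $A\subset W$. If $A\cap S_j\neq0$, $l>j$ and $S_{l-1}\neq W$, then $\dim(A\cap S_l)>l-j$. In particular, $A\cap S_j=0$ whenever $(j+\dim A-1)m<N$.
\end{lem}

\begin{proof}
Suppose $\dim(A\cap S_i)=\dim(A\cap S_{i+1})>0$. Then $A\cap S_i$ is unchanged when one of the $i$ points is replaced by a new general point. Replacing them one at a time, we see that $A\cap S_i$ does not depend on the points. The vectors that lie in a general $S_i$ form a $G$-invariant subspace of the irreducible module $W$. Hence $S_i=W$. So the dimension grows at each step from $j$ to $l$. For the last claim take $l=j+\dim A$.
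\end{proof}

\begin{lem}\label{lem:count}
Let $s\geq r$ and $\dim S_s=sm$. If the equation of a prime divisor in $\Ter_r$ involves exactly $l$ of the points, then $\binom{s-1}{l-1}\leq ma_i-b_i-1$ for some $i$.
\end{lem}

\begin{proof}
We may write the equation as $\chi(p_1,\dots,p_l)$, of positive degree in the $i$-th coordinate of $p_1$. Take a nonzero maximal minor of the bundle map $\bigoplus_{j\leq s}T_{p_j}\to W$ on $X^s$. The bundle with fibers $T_p$ is dual to the bundle of first jets of $\mathcal O_X(1)$. So in each point the minor is a section of $\omega_X(m)$, and it has degree $ma_i-b_i-1$ in the $i$-th coordinate of $p_1$.

For each subset $I\subset\{2,\dots,s\}$ of size $l-1$, the minor is divisible by $\chi(p_1,p_I)$. These prime factors are distinct, because they involve different sets of points.
\end{proof}

\begin{thm}\label{thm:SV}
Let $X\subset\P^{N-1}$ be a Segre-Veronese variety of dimension $n$, and let
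\[
2\leq r<\frac N{n+1}-2(n+1).
\]
Then the normalization of $\sigma_r(X)$ is not Gorenstein. It is $\Q$-Gorenstein if and only if
\begin{itemize}
\item[(Q1)] $X$ is a rational normal curve,
\item[(Q2)] $X=v_6(\P^2)$, in which case $r\in\{2,3\}$, or
\item[(Q3)] $X=v_4(\P^1)\times v_4(\P^1)$, in which case $r=2$.
\end{itemize}
\end{thm}

\begin{proof}
The assumption reads $N-rm>2m^2$. It forces $d\geq3$, since otherwise $N\leq m^2$. By Lemma \ref{lem:stat}, a fixed subspace of dimension $2m$ meets $S_{r-2}$ trivially. With Lemma \ref{lem:two}, this gives $(C_r)$ and shows that $D^i_{jl}\not\subset\Ter_r$ for $i\notin J$.

The $D^i_{jl}$ are the only invariant prime divisors that involve at most two points. We claim that no prime divisor in $\Ter_r$ involves $l\geq3$ points.

Suppose first that $a_i\geq2r-1$ for some $i$. If the $i$-th coordinates of $p_1,\dots,p_r$ are distinct, there is a product of $r-1$ squares of linear forms on $\P^{b_i}$ that vanishes doubly at all the points but one and is nonzero at that one. The remaining line bundle is very ample, so the tangent spaces are independent. The claim follows.

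Otherwise all $a_i\leq2r-2$. Put $s=r+m+1$. Lemma \ref{lem:stat} with $A=T_p$ gives $\dim S_s=sm$. For $3\leq l\leq r$ we have
\[
\binom{s-1}{l-1}\geq\binom{r+m}2>\frac{(r-1+m)^2}2\geq2m(r-1)\geq ma_i
\]
for all $i$, so the claim follows from Lemma \ref{lem:count}.

Now assume that $\ts_r$ is $\Q$-Gorenstein. Proposition \ref{prop:can} applies, and we solve \eqref{eq:lin}.

\medskip
Case I. $n=1$

This is (Q1). Here $\beta=2/(N-2r+1)$ is not an integer, so $\ts_r$ is not Gorenstein.

\medskip
Case II. $n\geq2$ and $J=\emptyset$

The equations become $2(b_i+1)=(n-1)a_i$. Summing them and using $k\leq d$ gives $(n-3)d\leq2n$, so $n\leq9$. The solutions are as follows.
\[
\begin{array}{c|c|c|c|c|c|c}
n&2&3&4&5&7&9\\\hline
\mathbf b&(2),(1,1)&(3),(1,2),(1,1,1)&(2,2)&(5),(1,1,3),(1^5)&(2,5)&(3,3,3)\\
N&28,\ 25&35,\ 30,\ 27&36&56,\ 40,\ 32&63&64
\end{array}
\]
Only those with $n=2$ satisfy $N>2m^2+2m$. They are (Q2) and (Q3). As $\beta=\frac12$, they are not Gorenstein.

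\medskip
Case III. $n\geq2$ and $J\neq\emptyset$

Write $X=v_a(\P^1)\times Y$ with $Y$ of total degree at most two. Since $2m^2<N\leq(a+1)\binom m2$, we have $a\geq4$, so $J=\{1\}$. There are three possibilities.
\begin{itemize}
\item If $Y=\P^b$, then $\beta=m-1$ and $g_1=m$. The equation for $i=1$ gives $N-rm=1$.
\item If $Y=v_2(\P^b)$, then $\beta=n/2$ and $g_1=1$. We get $N-rm=(\beta+1)m$.
\item If $Y=\P^b\times\P^c$, then $b=c$, $\beta=m/2$ and $g_1=2$. We get $N-rm=m^2/4$.
\end{itemize}
Each contradicts $N-rm>2m^2$.

\medskip
Conversely, in case (Q1) the cone $\hs_r$ is a Hankel determinantal variety, which is normal with finite class group \cite{CMSV}. The cases with $r=2$ are in \cite[Theorem 4.6]{KMZ}. The case $X=v_6(\P^2)$, $r=3$ is part of Theorem \ref{thm:V}, whose proof does not use the present theorem.
\end{proof}

\begin{exm}\label{ex:sharp}
Let $X=\P^1\times\P^{2r-1}\times\P^{2r-1}$, so that $r=N/(n+1)-(n+1)/4$. A general pencil of $r\times r$ matrices has rank $r$. Hence $\hs_r$ is resolved by the total space of $\C^2\otimes\mathcal R_1\otimes\mathcal R_2$ over $\Gr(r,2r)^2$, where $\mathcal R_1,\mathcal R_2$ are the tautological bundles; see \cite{LW}. The determinant of this bundle is $\mathcal O(-2r,-2r)$, which is the canonical bundle of the base. So the resolution has trivial canonical bundle, and $\ts_r$ is Gorenstein for every $r$. Thus the term $2(n+1)$ in Theorem \ref{thm:SV} cannot be lowered below $(n+1)/4$.
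\end{exm}

\section{All secants of the Veronese variety}\label{sec:V}

In this section $X=v_d(\P^n)$ with $n\geq2$ and $d\geq3$, and $W=S^dE$. The Alexander-Hirschowitz theorem \cite{AH} states that $\dim S_r=\min(rm,N)$, except for
\begin{equation}\label{eq:AH}
(n,d,r)=(2,4,5),\ (3,4,9),\ (4,3,7),\ (4,4,14),
\end{equation}
where $\sigma_r$ is a hypersurface. Let $\rho(n,d)$ be the largest $r$ with $rm<N$. Then $\sigma_r\neq\P(W)$ exactly when $r\leq\rho(n,d)$ or the triple is in \eqref{eq:AH}.

\subsection{Ramification in codimension one}

\begin{df}
We call $r$ \emph{good} for $(n,d)$ if $(C_r)$ holds and $\Ter_r$ contains no divisor.
\end{df}

If $r$ is good, then so is every $r'$ with $2\leq r'\leq r$. For $n=2$, divisors in Terracini loci were classified by Ballico, Brambilla and Fontanari \cite{BBF}. We need all $n$, and also $(C_r)$.

Suppose that $\Ter_r\neq X^r$ contains a divisor. Let $f$ be the equation of the union of all such divisors. It is an $SL(E)$-invariant of $r$ vectors, of the same degree $\delta>0$ in each. Invariance under the diagonal torus gives:
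\begin{equation}\label{eq:weight}
\text{every monomial of $f$ has total degree $\delta r/m$ in each coordinate of $E$.}
\end{equation}
We will contradict \eqref{eq:weight} by moving some of the points into a subspace. The first lemma uses the differential Horace method of \cite{AH}. Put $M=\binom{n+d-1}n$, and let $h(j)$ be the dimension of the space of forms of degree $d-2$ singular at $j$ general points.

\begin{lem}\label{lem:horace}
Let $d\geq4$ and $r=t+\varepsilon+u$, with $0\leq\varepsilon<n$ and $u\geq2$. Put $c=M-um-\varepsilon n-t$. Assume:
\begin{itemize}
\item[(1)] $t$ double and $\varepsilon$ simple general points of $\P^{n-1}$ impose independent conditions in degree $d$;
\item[(2)] $u+\varepsilon$ is good for $(n,d-1)$, and $h(u-1)\leq c$.
\end{itemize}
Then $(C_r)$ holds. Moreover, $r$ is good if in addition:
\begin{itemize}
\item[(3)] $c\geq1$, $h(u)=0$ and $um>r$;
\item[(4)] $t\geq2n$, and either $t\geq d$, or $n=2$ and $2t\geq d$.
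\end{itemize}
\end{lem}

\begin{proof}
Let $H=\{x=0\}$ be a hyperplane, and let $(x,y)$ be affine coordinates. Take points $q_1,\dots,q_t\in H$, points $p_1,\dots,p_u\notin H$, and the points $(\xi^2,\gamma_j)$ for $j\leq\varepsilon$, where $\gamma_j\in H$.

Step 1: the limit as $\xi\to0$. Write a form of degree $d$ as $F=\xi^3F_0(y)+xF_1$. Singularity at $(\xi^2,\gamma_j)$ is the vanishing of $\xi^{-3}(F-x\partial_xF)$, $\partial_xF$ and $\xi^{-2}\partial_yF$ at that point. These functionals are regular at $\xi=0$, where they become $F_0(\gamma_j)$, $F_1(\gamma_j)$ and $\partial_yF_1(\gamma_j)$. So the conditions imposed by the $r$ double points split in the limit into two systems:
\begin{itemize}
\item the \emph{trace}: $F_0$ is singular at the $q_j$ and vanishes at the $\gamma_j$;
\item the \emph{residual}: $F_1$ lies in $\cL$ and vanishes at the $q_j$.
\end{itemize}
Here $\cL$ is the space of forms of degree $d-1$ that are singular at the $p_j$ and whose restriction to $H$ is singular at the $\gamma_j$.

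Suppose that the double points at the $\gamma_j$ and $p_j$ are independent in degree $d-1$, and that some $u-1$ of the $p_j$ are general. Then $\dim\cL=t+c$, and the kernel of $\cL\to\cL|_H$ has dimension at most $h(u-1)\leq c$. So the residual is independent for general $q$. The same holds if two of the $p_j$ are replaced by the conditions $T_{p,v}$, as $T_{p,v}\supset T_p$. General points $\gamma_j$ of $H$ are projectively equivalent to general points of $\P^n$. Hence (1) and (2) imply $(C_r)$.

Step 2: the leading coefficient of $f$. Assume (3) and (4). Then
\begin{equation}\label{eq:room}
(u+\varepsilon+1)m=M-t-c+\varepsilon+m<M.
\end{equation}
Also $u\geq d-1$, because $h(u)=0$ and a suitable product of $u$ linear forms is singular at $u$ given points.

Suppose that $f$ exists. On our configuration write $f=\xi^\nu\varphi(q,\gamma,p)+O(\xi^{\nu+1})$ with $\varphi\neq0$. Near a point with $\xi=0$ at which both limit systems are independent, $f$ has no zeros off $\xi=0$. So $\varphi$ does not vanish at such a point. Let $\chi$ be an irreducible factor of $\varphi$ that involves $p$ and is not one of the $x(p_j)$. The trace does not depend on $p$, so the residual is dependent along $\chi=0$. Let $l$ be the number of points $q_j$ that $\chi$ involves. We show that no value of $l$ is possible.

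Let $l=0$. At a general point of $\chi=0$, the $\gamma_j$ and some $u-1$ of the $p_j$ are general. By (2) and $G$-invariance, the fiber of $\Ter_{u+\varepsilon}$ in degree $d-1$ over $\gamma$ has codimension at least two. So Step 1 shows that the residual is independent, a contradiction.

Let $l=1$, say $\chi=\chi(q_1,\gamma,p)$. At a general point of $\chi=0$ the tuple $(\gamma,p)$ is general, so $\dim\cL|_H>t$. Dependence for general $q_2,\dots,q_t$ then means that $q_1$ is a base point of $\cL$. Now drop $q_2,\dots,q_t$ and add a double point $p_{u+1}$. By \eqref{eq:room} and $h(u)=0$, the new residual is generically independent. A nonzero maximal minor of it has degree $d-1$ in $q_1$. Substituting subsets of $p_1,\dots,p_{u+1}$ into $\chi$, as in Lemma \ref{lem:count}, gives at least $u+1\geq d$ distinct prime factors of this minor that involve $q_1$. This is impossible.

Let $l\geq2$. Add a simple point $q_{t+1}\in H$. Since $c\geq1$ and $h(u)=0$, the new residual is generically independent. Substituting subsets of the $q_j$ into $\chi$ gives $\binom t{l-1}\geq t$ prime factors of a nonzero maximal minor that involve $q_1$. If $n=2$, the divisors $q_1=q_j$ give $t$ more. The minor has degree $d-1$ in $q_1$, which contradicts (4).

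We conclude that $\varphi=\psi(q,\gamma)\prod x(p_j)^\delta$. By \eqref{eq:weight} we get $\delta u\leq\delta r/m$, contrary to (3).
\end{proof}

\begin{lem}\label{lem:small}
The value $r$ is good for $(n,d)$ if $(n,d,r)$ is one of
\[
(2,3,2),\ (2,4,2),\ (3,3,3),\ (2,5,5),\ (2,6,7),\ (3,4,6).
\]
\end{lem}

\begin{proof}
A nonconstant $SL(E)$-invariant involves at least $m$ vectors. This excludes divisors in the first three cases. In the other three, apply Lemma \ref{lem:count} with $s=r+2$. For $m\leq l\leq r$ the binomial coefficient is at least $15,28,21$ respectively, while the bound is $12,15,12$.

Condition $(C_2)$ is Lemma \ref{lem:two}. For cubics $T_{p,v}=p^2E+pvE+\langle v^3\rangle$, and this meets $p_3^2E$ trivially when $p,v,p_3$ are independent. That settles $(3,3,3)$. For $(3,4,6)$ use the first part of Lemma \ref{lem:horace} with $t=u=3$ and $\varepsilon=0$, where $c=5$ and $h(2)=3$. For $(2,5,5)$ and $(2,6,7)$, suppose that $T_{p,v}$ meets $S_{r-2}$ nontrivially. By Lemma \ref{lem:stat} it meets $S_{r+1}$ in dimension at least four. As $\dim T_{p,v}=6$, the space $S_{r+1}$ meets $T_p$ nontrivially. This contradicts $\dim S_{r+2}=3(r+2)$.
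\end{proof}

For cubics we specialize to a subspace of codimension two. Subspaces of codimension three are used in a similar way in \cite{BO}.

\begin{lem}\label{lem:cubic}
For $n\geq4$ the value $r=\rho(n,3)$ is good.
\end{lem}

\begin{proof}
Write $r=t+u$ and $w=m-u$ according to the following table.
\[
\begin{array}{c|cccc}
n&3j\ (j\geq3)&3j+1&3j+2&6\\\hline
t&j(3j+1)/2&3j(j+1)/2&(3j+2)(j+1)/2&6\\
u&2j&2j+1&2j+2&5\\
w&j+1&j+1&j+1&2
\end{array}
\]
Let $L\subset E$ have codimension two, and take general $q_1,\dots,q_t\in L$ and $p_1,\dots,p_u\in E$. The spaces $q_i^2L\subset S^3L$ are independent by \cite{AH}. The \emph{residual} consists of the spaces $p_i^2E$ and the planes $q_i^2E/q_i^2L$, mapped to $S^3E/S^3L$. If it is independent, then so are all $r$ tangent spaces.

Step 1: the residual is independent even with $t+1$ points $q_i$, and with $T_{p_1}+T_{p_2}$ replaced by $T_{p_1,p_2}=p_1^2E+p_1p_2E+\langle p_2^3\rangle$.

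Put $Y=\langle p_1,\dots,p_u\rangle$ and $Y'=Y\cap L$, and write $L=Y'\oplus Z$, so that $\dim Z=w$. Let $Q=\langle p_1^2,p_1p_2,p_3^2,\dots,p_u^2\rangle$. The $p_i$ contribute $P\oplus QZ$, where $P=QY+\langle p_2^3\rangle$ has dimension $u^2$.

Let $\xi_i$ be the coordinates on $Y$ dual to the $p_i$. The annihilator of $P$ contains $\xi_a\xi_b\xi_c$, $\xi_1\xi_a\xi_b$, $\xi_2\xi_a\xi_b$ and $\xi_2^2\xi_a$ for distinct $a,b,c\geq3$. On $Y'$, the forms $\xi_3,\dots,\xi_u$ are coordinates and $\xi_1,\xi_2$ are general. So these cubics yield in turn all $\xi_a\xi_b\xi_c$, all $\xi_a^2\xi_b$ and all $\xi_a^3$ on $Y'$. Hence $P\cap S^3Y'=0$, and $S^3Y=P\oplus S^3Y'$ by dimension.

Next let $Y''\supset Y'$ be a hyperplane of $Y$. It contains at most one $p_i$. So an element of $Q\cap S^2Y''$ is a multiple of a single $p_i^2$, and therefore $Q\cap Y'Y''=0$. It follows that $K=S^2Y/(Q\oplus S^2Y')$ has dimension $u-1$, and that the multiplication $Y'\otimes(Y/Y')\to K$ is nonzero on nonzero pure tensors. By Kronecker's classification of pencils, it is the multiplication of polynomials in one variable $\zeta$ of degree at most $u-3$ by $\langle1,\zeta\rangle$.

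The contribution of the $p_i$ is thus independent modulo $S^3L$, with quotient
\[
(K\otimes Z)\oplus\big((Y/Y')\otimes S^2Z\big).
\]
A point $q=g+z\in Y'\oplus Z$ contributes the vectors $(2gy\otimes z,\ y\otimes z^2)$ for $y\in\langle1,\zeta\rangle$. Fill the second summand using $\binom{w+1}2$ points with $g=0$. Then, for each vector $z_i$ of a basis of $Z$, take $\lfloor(u-1)/2\rfloor$ points with $z=z_i$ and $g=1,\zeta^2,\zeta^4,\dots$. If $u$ is even, use $g=\zeta,\zeta^3,\dots$ for $z_2$ instead, and add the point $g=1+\zeta^{u-3}$, $z=z_1+z_2$. All these vectors are independent. The number of points is $wm/2$ for odd $u$ and $wn/2+1$ for even $u$. In each column of the table this is at least $t+1$.

This proves Step 1, and hence $(C_r)$. By semicontinuity, Step 1 also holds without the replacement.

Step 2: there is no divisor. Suppose that $f$ exists and $n\geq5$. Let $\varphi\neq0$ be its restriction to $L^t\times E^u$, and let $\chi$ be an irreducible factor of $\varphi$ that involves $p$. The residual is dependent along $\chi=0$. With $t+1$ points $q_i$, a nonzero maximal minor of the residual has degree four in $q_1$. If $\chi$ involved two or more $q_i$, this minor would have at least $t\geq5$ prime factors involving $q_1$. So $\chi$ involves at most $u+1\leq n$ vectors.

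The subgroup of $SL(E)$ acting trivially on $E/L$ is connected and has no characters. It fixes $\varphi$, and therefore $\chi$. It acts transitively on the independent $(u+1)$-tuples with given images spanning $E/L$. So $\chi$ depends only on the images of the $p_i$ in $E/L$. Hence $\varphi$ has total degree $\delta u$ in the two coordinates that vanish on $L$, and \eqref{eq:weight} gives $um=2r$. But for $n\geq5$,
\[
um\geq\tfrac23n(n+1)>\tfrac13(n+2)(n+3)>2r.
\]

If $n=4$, then $r=6$, and by \eqref{eq:weight} $f$ vanishes whenever five of the points lie in a hyperplane $H$. Five general double points of $H$ are independent for cubics on $H$. A sixth double point off $H$ and the five simple points are independent for quadrics. So such a configuration is not in $\Ter_6$, a contradiction.
\end{proof}

\begin{prop}\label{prop:good}
The value $r=\rho(n,d)$ is good if $n=2$ and $d\geq7$, if $n=3$ and $d\geq5$, or if $n\geq4$.
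\end{prop}

\begin{proof}
We use induction on $d$. By Lemma \ref{lem:cubic} we may assume $d\geq4$. The forms of degree $d$ on a hyperplane form a space of dimension $nM/d$. Put $t=\lfloor M/d\rfloor$, except that $t=13$ for $(n,d)=(5,4)$, and set
\[
c_0=N-rm,\qquad\varepsilon_0=nM/d-nt,\qquad\varepsilon=\max(0,\varepsilon_0-c_0+1),\qquad u=r-t-\varepsilon.
\]
Then $1\leq c_0\leq m$, $\varepsilon<n$ and $c=\max(1,c_0-\varepsilon_0)$. In particular $c\le m$, and $c=1$ if $\varepsilon>0$. In Lemma \ref{lem:horace}, condition (1) holds by \cite{AH}, and (4) follows directly from the value of $t$. With $M'=\binom{n+d-2}n$ we have
\begin{equation}\label{eq:slack}
um-M'\geq(n-1)M'/d-\varepsilon n-c.
\end{equation}
We check that $h(u)=0$ and $h(u-1)\leq c$.

\medskip
Case I. $n=2$

The right side of \eqref{eq:slack} is $(d-1)/2-2\varepsilon-c\geq0$, so $h(u)=0$. Further, $h(u-1)\leq c$ as soon as $(d-1)/2\geq3+2\varepsilon$. This is clear for $\varepsilon=0$. If $\varepsilon=1$, then $d$ is even and $c_0=1$, so $6$ divides $d$ and $d\geq12$.

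\medskip
Case II. $n\geq3$ and $d\geq5$

Here $\varepsilon n+c\leq n^2-n+1$, and $(n-1)M'/d\geq n^2+2$ unless $(n,d)=(3,5)$. So $(u-1)m\geq M'$. The last inequality also holds for $(3,5)$, where $u=6$. The exceptions \eqref{eq:AH} in degree $d-2$ could occur only for $(n,d)=(3,6),(4,5),(4,6)$, but there $u-1=10,10,19$. Hence $h(u-1)=0$.

\medskip
Case III. $n\geq4$ and $d=4$

If $n$ is even or $n=5$, then $c_0=m$. For the other odd $n$ we have $\varepsilon_0=0$. So $\varepsilon=0$ and $u\geq(n+2)(n+3)/8-1$. For $n\geq6$ this gives $u>m$, and for $n=5$ we have $u=7>m$. In both cases $h(u-1)=0$. For $n=4$ we have $u=5$, $c=2$, $h(4)=1$ and $h(5)=0$.

\medskip
Since $h(u)=0$, the $u$ points do not lie in a hyperplane, so $u\geq m>\varepsilon$. Therefore $\varepsilon n+c\leq um$ and $2um\geq M-t\geq(d-1)t$. Except for $(n,d)=(4,4)$ we have $(d-1)(n-1)\geq2m$. Hence $t\leq u(n-1)$ and $r<um$. For $(4,4)$ we have $r=13<25=um$.

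Finally, $u+\varepsilon\leq\rho(n,d-1)$ by the computation \eqref{eq:room}. So $u+\varepsilon$ is good for $(n,d-1)$ by induction, unless $(n,d)$ is $(2,7)$ or $(3,5)$. In these two cases $u+\varepsilon$ equals $7$ and $6$, and Lemma \ref{lem:small} applies. All assumptions of Lemma \ref{lem:horace} hold.
\end{proof}

\subsection{The classification}
For $n=1$ or $d=2$ all secant varieties are $\Q$-Gorenstein, as recalled above. The next theorem treats the other Veronese varieties, apart from the five triples
\begin{equation}\label{eq:open}
(n,d,r)=(4,3,7),\ (5,3,6),\ (5,3,7),\ (5,3,8),\ (5,3,9).
\end{equation}

\begin{thm}\label{thm:V}
Let $n\geq2$, $d\geq3$ and $r\geq2$. Assume that $\sigma_r(v_d(\P^n))$ does not fill the ambient space and that $(n,d,r)$ is not in \eqref{eq:open}. Then its normalization is $\Q$-Gorenstein if and only if
\begin{itemize}
\item[(V1)] $(n,d)$ is $(2,6)$, $(3,4)$ or $(5,3)$,
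\item[(V2)] $(n,d,r)$ is $(2,3,3)$, $(2,4,3)$, $(2,4,4)$, $(2,5,6)$ or $(3,3,4)$, or
\item[(V3)] $(n,d,r)$ is $(2,4,5)$ or $(4,4,14)$.
\end{itemize}
\end{thm}

\begin{proof}
For a triple outside (V1)--(V3), the value $r$ is good by Lemma \ref{lem:small} and Proposition \ref{prop:good}. If $\ts_r$ were $\Q$-Gorenstein, Proposition \ref{prop:can} would give $2(n+1)=(n-1)d$. The solutions of this equation are the pairs in (V1). This proves necessity.

For sufficiency, let $\Sigma$ be the normalization of $\hs_r$. We show that $K_\Sigma$ is a torsion class.

\medskip
Case I. $(n,d,r)=(2,4,5),\ (2,6,9),\ (3,4,9),\ (4,4,14),\ (3,4,8)$

A point $z\in W$ defines the catalecticant quadratic form on the space $P$ of forms of degree $d/2$. For general $z\in\hs_r$ this form has rank $r$. Its corank $\kappa$ is then $1$ in the first four cases and $2$ in the last.

Let $I$ consist of the pairs $(A,z)$, where $A\subset P$ is spanned by a regular sequence of length $\kappa$ and lies in the kernel of $z$. This is a vector bundle over an open subset of $\Gr(\kappa,P)$, and $\Cl(I)=\Z$. Its dimension is $14,27,34,69,32$ respectively, which equals $\dim\hs_r$. So $I\to\Sigma$ is birational. It is proper if $\kappa=1$. If $\kappa=2$, the pencils with a common factor account for a set of points $z$ of dimension at most $7+19$, so the map is proper outside codimension two.

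Hence $\Cl(\Sigma)$ is the quotient of $\Cl(I)$ by the contracted divisors. The determinant of the form induced by $z$ on $P/A$ is a nonzero section of $\mathcal O(2)$. Along its divisor the kernel of $z$ is larger than $A$, so this divisor is contracted. Thus $\Cl(\Sigma)$ is finite.

\medskip
Case II. All other triples

Here $r\leq8$, and either $r\leq d+2$ or $(n,d,r)=(3,4,7)$. Let $\Gamma\subset\Hilb^r(\P^n)\times W$ be the closure of the set of pairs $(Z,z)$, where $Z$ is a general reduced scheme and $z$ lies in its span. By \cite[Theorem 1.1]{COV}, for $d\geq 3$ and $rm<N$ a general point of $\hs_r$ has a unique decomposition, except for $(2,6,9)$, $(3,4,8)$ and $(5,3,9)$. So $\Gamma\to\hs_r$ is proper and birational. Every prime divisor of $\Sigma$ comes from a prime divisor $B\subset\Gamma$ whose image in $W$ has dimension $rm-1$. Let $(Z,z)$ be a general point of such a $B$.

Step 1: $Z$ imposes independent conditions in degree $d$. Suppose not. As $r\leq2d+1$, the scheme $Z$ contains a subscheme of length $d+2$ on a line $\ell$ \cite[Lemma 34]{BGI}. We show that $z$ then lies in a set of dimension at most $rm-2$, which is a contradiction.

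First let $r=d+2$. Choose affine coordinates $(x,y_1,\dots,y_{n-1})$ around $Z$ with $\ell=\{y=0\}$, and a sequence of general pairs $(Z_\nu,z_\nu)\to(Z,z)$. The algebra of $Z_\nu$ has basis $1,x,\dots,x^{d+1}$, with bounded structure constants, and the coordinates of each $y_j$ in this basis tend to zero. After affine coordinate changes tending to the identity, we may assume $y_j\in\langle x^2,\dots,x^{d+1}\rangle$. Let $\psi$ be the coefficient of $x^{d+1}$. As a functional on this algebra, $z_\nu$ is $c_\nu\psi$ plus a bounded term, for some scalar $c_\nu$. So $c_\nu\psi(x^iy_j)$ is bounded for $i\leq d-1$. The matrix $(\psi(x^{i+l}))$, with $0\leq i\leq d-1$ and $2\leq l\leq d+1$, is antitriangular with ones on the antidiagonal. Hence $c_\nu y_j$ is bounded, and $c_\nu y_jy_l\to0$. Therefore $z$ annihilates the square of the ideal of $\ell$. As $\ell$ varies, such $z$ form a set of dimension at most
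\[
2(n-1)+(d+1)+d(n-1)=rn-1.
\]

Now let $(n,d,r)=(3,4,7)$, so that $rm-2=26$. Passing to the limit, we find a net $A$ of quadrics that vanishes on $Z$, hence on $\ell$, and whose ideal is annihilated by $z$. Let $c$ be the codimension of this ideal in degree four. Nets containing a line depend on $16$ parameters, so we may assume $c\geq11$. Nets with a common linear factor depend on $6$ parameters and have $c=16$, giving dimension $22$. Otherwise $A=\langle q_1,q_2,q_3\rangle$ with $q_1,q_2$ coprime. The ideal $(q_1,q_2):q_3$ is unmixed and defines a curve $C$, whose Hilbert function in degree two is $16-c\leq5$. So $C$ is a line or a plane conic. The net vanishes on the curve linked to $C$ by $(q_1,q_2)$, which is an arithmetically Cohen-Macaulay cubic or a plane conic. These cases give dimensions at most $12+13$ and $14+11$. This completes Step 1.

Step 2: the divisors of $\Sigma$. By Step 1, near $(Z,z)$ the variety $\Gamma$ is a vector bundle over the smoothable component. For $l\leq8$, the punctual Hilbert scheme of length $l$ has dimension $(l-1)(n-1)$ \cite{JK}. So the schemes supported at fewer than $r-1$ points have codimension at least two. If $Z$ is not reduced, $B$ is therefore the divisor $\theta=0$ of \eqref{eq:coll}. If $Z$ is reduced, all $r$ coefficients of $z$ are nonzero, since $\hs_{r-1}$ has codimension $m$. Then $B$ comes from a divisor in the space of $r$-tuples of nonzero vectors of the cone over $X$.

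Step 3: a pluricanonical form. In case (V1) put $f=1$, $g=0$ and $\beta=m/d$. In case (V2) let $f$ be the product of the determinants of all $m$-element subsets of the $r$ points, except that for $(2,5,6)$ it is the equation for six points to lie on a conic. Along $f=0$, three points lie on a line, six on a conic or four on a plane. The spans of these subvarieties have dimensions $d+1<6$, $11<12$ and $10<12$ respectively. So the addition map contracts $f=0$.

Let $\delta$ be the degree of $f$ in each point and $\nu$ its multiplicity along a diagonal. In the order of (V2), $(\delta,\nu)=(1,1),(1,1),(3,2),(2,1),(1,1)$. In each case $d\nu\neq2\delta$, so there are rational numbers $\beta,g$ with
\[
\beta d=m+\delta g,\qquad2\beta=n-1+\nu g.
\]
These equations also hold in case (V1). For sufficiently divisible $\mu$, the form
\[
f^{\mu g}\prod_j\pi_j^{\mu(\beta-1)}\Big(\bigwedge_jd\pi_j\wedge d\bt_j\Big)^{\otimes\mu}
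\]
is symmetric, so it is a rational $\mu$-canonical form on $\Sigma$. By the two computations in the proof of Proposition \ref{prop:can}, it has order zero at infinity and along $\theta=0$. By Step 2 it has order zero along every prime divisor of $\Sigma$. Hence $\mu K_\Sigma=0$.
\end{proof}

\begin{rem}
The cases with $r=2$ are due to \cite{KMZ}. Several other varieties in the list have known equations. Besides the classical Aronhold and catalecticant loci, see \cite{LO} for $(2,5,6)$, and \cite{FH} for $(3,3,4)$, which is arithmetically Gorenstein.
\end{rem}

For $v_3(\P^5)$ the equations \eqref{eq:lin} hold for every $r$, but for $r\geq6$ we have not determined all divisors of $\Sigma$. The triple $(4,3,7)$ is defective, so Proposition \ref{prop:can} does not apply to it.

\begin{question}
Is the normalized secant variety $\Q$-Gorenstein for the five triples in \eqref{eq:open}?
\end{question}

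\end{document}
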